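\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Large time behavior by comparison for the $p$-Laplacian
equation with critical gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iagar and Lauren\c{c}ot proved that non-negative compactly supported
solutions to
$$
\partial_t u-\Delta_p u+|\nabla u|^{q_*}=0 \quad\text{in }
(0,\infty)\times\real^N ,
$$
with $p>2$ and $q_*=p-N/(N+1)$, approach one particular Barenblatt
profile in logarithmically corrected scales. We give a short proof which
uses nothing about the solution except the comparison principle. A single
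formula provides arbitrarily large supersolutions and arbitrarily small
subsolutions, all with the same asymptotic behavior. The proof also gives
the convergence rate $O(\log\log t/\log t)$ and the exact asymptotic
radius of the support.
\end{abstract}

\section{Introduction and results}\label{sec.intro}

This paper is concerned with the behavior as $t\to\infty$ of solutions to
the Cauchy problem
\begin{align}
\partial_t u-\Delta_p u+|\nabla u|^{q_*}&=0
  \quad\text{in } (0,\infty)\times\real^N , \label{eq1}\\
u(0)&=u_0 \quad\text{in } \real^N , \label{eq1in}
\end{align}
where $N\ge1$, $p>2$, $\Delta_p u=\dv(|\nabla u|^{p-2}\nabla u)$, and
$q_*:=p-N/(N+1)$. We assume that
\begin{equation}\label{data}
u_0\in C(\real^N),\quad u_0\ge0,\quad u_0\not\equiv0,\quad
\operatorname{supp}u_0 \text{ is compact}.
\end{equation}
The problem then has a unique non-negative, bounded and continuous
viscosity solution \cite[Theorem~1.1]{BtL}, which we call the solution.

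Among the absorption terms $|\nabla u|^q$, the one with $q=q_*$ is singled
out by having the same scaling as the source-type solutions of the
diffusion equation. In the semilinear case $p=2$, the asymptotic profiles
on either side of $q_*$ are described in \cite{BKL}, and the critical case
is treated in \cite{GL} by invariant manifold methods. For $p>2$, the mass
of an integrable solution tends to zero exactly when $q\le q_*$
\cite{BtL}, and the range $1<q\le p-1$, where the Hamilton-Jacobi term
selects the profile, is studied in \cite{ILV,LV}.

The critical case with $p>2$ was settled by Iagar and Lauren\c{c}ot
\cite{IL}, and we know of no proof other than theirs. They first derive
sharp bounds on the mass and the support from the gradient and smoothing
estimates of \cite{BtL}. The stability theorem of Galaktionov and
V\'azquez \cite{GV} then shows that all limit points of the rescaled
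solution are Barenblatt profiles. Finally, the H\"older continuity of the
gradient \cite{DBF} and an analysis of the equation for the mass, modelled
on \cite{GV}, identify the limit. We replace all of these steps by one
comparison with explicit barriers.

\medskip

\noindent\textbf{Main results.} Let
$$
\eta:=\frac{1}{N(p-2)+p},\qquad B_0:=\frac{p-2}{p}\,\eta^{1/(p-1)},\qquad
R(t):=t^{\eta}(\log t)^{(2-p)(N+1)\eta},
$$
and denote the Barenblatt profiles by
$$
B_A(y):=\left(A-B_0|y|^{p/(p-1)}\right)_+^{(p-1)/(p-2)},\qquad A>0 .
$$
The relevant value of the parameter is
\begin{equation}\label{Astar}
A_*:=\left(\frac{(N+1)J_1}{J_2}\right)^{p(p-2)(N+1)\eta/(p-1)},
\end{equation}
where
\begin{align*}
J_1&:=\int_0^\infty\left(1-B_0r^{p/(p-1)}\right)_+^{(p-1)/(p-2)}
      r^{N-1}\,dr,\\
J_2&:=\eta^{q_*/(p-1)}\int_0^\infty
      \left(1-B_0r^{p/(p-1)}\right)_+^{q_*/(p-2)}r^{N-1+q_*/(p-1)}\,dr .
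\end{align*}

\begin{theorem}\label{th.1}
Assume \eqref{data} and let $u$ be the solution to
\eqref{eq1}--\eqref{eq1in}. There is $C>0$, depending on $p$, $N$ and
$u_0$, such that, for all sufficiently large $t$,
$$
\sup_{x\in\real^N}\left|t^{N\eta}(\log t)^{p(N+1)\eta}u(t,x)
-B_{A_*}\!\left(\frac{x}{R(t)}\right)\right|
\le C\,\frac{\log\log t}{\log t}.
$$
In particular, the left-hand side tends to zero as $t\to\infty$.
\end{theorem}

The last assertion, for Lipschitz continuous $u_0$, is
\cite[Theorem~1.1]{IL}; the rate appears to be new. It is also shown in
\cite[Proposition~1.2]{IL} that the positivity set lies between two balls
with radii of order $R(t)$. Our barriers give the exact constant.

\begin{proposition}\label{pr.supp}
In the setting of Theorem~\ref{th.1}, there are functions
$$
\varrho_\pm(t)=\left(\frac{A_*}{B_0}\right)^{(p-1)/p}
+O\!\left(\frac{\log\log t}{\log t}\right)
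$$
such that, for all sufficiently large $t$,
$$
B\big(0,\varrho_-(t)R(t)\big)\subset\{x\in\real^N:\ u(t,x)>0\}
\subset B\big(0,\varrho_+(t)R(t)\big).
$$
\end{proposition}

A comparison argument can succeed because the limit does not depend on
$u_0$. In self-similar variables we take a Barenblatt profile with a
slowly decreasing parameter and add a small corrector, which makes the
leading part of the error independent of the space variable. The
solvability condition for the corrector produces $A_*$. The amplitude of
the corrector is then chosen so that the error has a sign even when the
profile is large. This is what makes a priori decay estimates unnecessary.

Several ingredients have a history. Barriers for the heat equation with
critical zero order absorption go back to \cite{GKS}. Barenblatt profiles
serve as subsolutions in \cite[Lemma~3.2]{IL}, and Barenblatt profiles
with a time-dependent factor do so in \cite{BIL} for fast diffusion; in
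these two papers they give the order of decay but not the limit. Trapping
a solution between modulated special solutions is the method of Fife and
McLeod \cite{FM}, and removing the spatial dependence of an error with a
corrector is the idea of Evans' perturbed test functions \cite{Ev}. The
hypergeometric form of the linearization at a Barenblatt profile is also
well known, see \cite{Se} for the porous medium equation. Our contribution
is the barrier \eqref{b}--\eqref{V}.

\medskip

\noindent\emph{Organisation of the paper.} Section~\ref{sec.scaling}
introduces the self-similar variables and the corrector. The barriers are
constructed in Section~\ref{sec.barriers}, and both results are deduced in
Section~\ref{sec.final}. Apart from the existence of $u$, the only result
we quote in the proofs is the comparison principle, which is stated in the
Appendix.

\section{Scaling variables and the corrector}\label{sec.scaling}

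From now on we write $q=q_*$ and set
$$
m:=\frac{p-1}{p-2},\quad n:=\frac{N(p-1)}{p},\quad
\gamma:=\frac{q-1}{p-2},\quad
\theta:=\frac{p-1}{p(p-2)(N+1)\eta},\quad \lambda:=A_*^{-\theta}.
$$
These numbers are positive, and $m>1$. Since $(N+1)(2q-p)=1/\eta$, we have
\begin{equation}\label{exps}
(m-1)(p-1)=m,\qquad m+n=(N+1)\theta,\qquad \theta=\gamma+\frac qp-1 .
\end{equation}
Consider the change of variables
\begin{equation}\label{resc}
U(t,x)=(1+t)^{-N\eta}V(s,y),\qquad s=\log(1+t),\qquad y=x(1+t)^{-\eta}.
\end{equation}
As $(N+1)\eta q=N\eta+1$, wherever $V$ is smooth we have
$$
\partial_tU-\Delta_pU+|\nabla U|^q=(1+t)^{-N\eta-1}\,\mathcal{N}V ,
$$
with the autonomous operator
$$
\mathcal{N}V:=\partial_sV-\dv\left(|\nabla V|^{p-2}\nabla V+\eta yV\right)
+|\nabla V|^q .
$$

In the variable $z=B_0|y|^{p/(p-1)}/A$, the absorption at $B_A$ and the
linearized diffusion will be represented by
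\begin{align*}
h(z)&:=c_0\,z^{q/p}(1-z)^{\gamma},\qquad c_0:=\eta^{q/(p-1)}B_0^{-q/p},\\
\mathcal{J}\phi(z)&:=z(1-z)\phi''(z)+\big(n(1-z)-mz\big)\phi'(z).
\end{align*}

\begin{lemma}\label{lem.corr}
There are $\phi\in C([0,1])\cap C^\infty((0,1))$ and $M>0$, depending only
on $p$ and $N$, such that, in $(0,1)$,
\begin{equation}\label{corr}
\eta p\,\mathcal{J}\phi=h-\frac{m\lambda}{\theta}
\end{equation}
and
\begin{equation}\label{corrbd}
|\phi(z)|\le M(1-z),\qquad |\phi'(z)|\le M,\qquad z(1-z)|\phi''(z)|\le M .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(z):=z^{n-1}(1-z)^{m-1}$, so that
$\rho\,\mathcal{J}\phi=\big(z^n(1-z)^m\phi'\big)'$. The substitution
$z=B_0r^{p/(p-1)}$ turns $r^{N-1}dr$ into $c_1z^{n-1}dz$ with a constant
$c_1>0$, and gives
$$
J_1=c_1\int_0^1z^{n-1}(1-z)^m\,dz=\frac{c_1m}{m+n}\int_0^1\rho\,dz,\qquad
J_2=c_1\int_0^1h\rho\,dz .
$$
By \eqref{Astar}, $\lambda=J_2/((N+1)J_1)$. Since $m+n=(N+1)\theta$, this
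means precisely that the bounded function $g:=h-m\lambda/\theta$ satisfies
$\int_0^1g\rho\,dz=0$. We may therefore define, for $z\in(0,1)$,
$$
\psi(z):=\frac{1}{\eta p\,z^n(1-z)^m}\int_0^zg\rho\,d\zeta
=\frac{-1}{\eta p\,z^n(1-z)^m}\int_z^1g\rho\,d\zeta .
$$
The first expression is bounded for $z\le1/2$, and the second for
$z\ge1/2$. Hence $\phi(z):=-\int_z^1\psi\,d\zeta$ solves \eqref{corr} and
satisfies the first two bounds in \eqref{corrbd} for some $M$. The third
one follows from \eqref{corr}, after increasing $M$.
\end{proof}

\section{Subsolutions and supersolutions}\label{sec.barriers}

Let $K\ge2M$, and let $(\kappa,b_0)$ satisfy one of the two conditions
$$
(+)\quad \kappa=K,\ \ b_0>0;\qquad\qquad
(-)\quad \kappa=-K,\ \ b_0\ge3K .
$$
In both cases $b\mapsto b+2\kappa\log b$ has derivative at least $1/3$ on
$[b_0,\infty)$. We can thus define a smooth increasing function $b$ of
$s\ge0$ with $b(0)=b_0$, and then $A$ and $\e$, by
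\begin{equation}\label{b}
b+2\kappa\log b=\lambda s+b_0+2\kappa\log b_0,\qquad
A:=b^{-1/\theta},\qquad \e:=\frac{1}{b+\kappa}.
\end{equation}
Then $b'=\lambda b/(b+2\kappa)\in(0,3\lambda]$, and in both cases
\begin{equation}\label{bbd}
0<\e\le\frac1K,\qquad \frac12\le\frac{b+\kappa}{b+2\kappa}\le2,\qquad
0<\frac{b'}{b}\le2\lambda\e,\qquad |\e'|\le3\lambda\e^2 .
\end{equation}
With $z:=B_0|y|^{p/(p-1)}/A(s)$ and $F(s,z):=1-z+\e(s)\phi(z)$, our
barrier is
\begin{equation}\label{V}
V(s,y):=
\begin{cases}
\big(A(s)F(s,z)\big)^m & \text{if } z<1,\\
0 & \text{if } z\ge1 .
\end{cases}
\end{equation}
Set $D:=-\partial_zF=1-\e\phi'$. Since $M\e\le1/2$, it follows from
\eqref{corrbd} that
\begin{equation}\label{FD}
\left|\frac{F}{1-z}-1\right|\le M\e\le\frac12,\qquad
|D-1|\le M\e\le\frac12 \qquad\text{for } 0<z<1 .
\end{equation}
In particular $V$ is well defined. Also,
$AF=A-B_0|y|^{p/(p-1)}+A\e\phi$ and $|\phi|\le M$, so that
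\begin{equation}\label{VB}
B_{(1-M\e(s))A(s)}\le V(s)\le B_{(1+M\e(s))A(s)}
\quad\text{in }\real^N,\quad s\ge0 .
\end{equation}

\begin{proposition}\label{pr.barrier}
There is $K\ge2M$, depending only on $p$ and $N$, such that the function
$U$ given by \eqref{resc} and \eqref{V} belongs to
$C^1([0,\infty)\times\real^N)$ and is a viscosity supersolution to
\eqref{eq1} in case $(+)$, and a viscosity subsolution in case $(-)$.
\end{proposition}

\begin{proof}
In this proof the constants implied by $O(\cdot)$ depend only on $p$ and
$N$. In particular, they do not depend on $K$ or $b_0$.

\medskip

\noindent\emph{Step 1: the region $0<z<1$.} Here $V$ is smooth. Using
$A'/A=-b'/(\theta b)$ and $mB_0p/(p-1)=\eta^{1/(p-1)}$, we find
\begin{align}
\partial_sV&=mA^mF^{m-1}\left[-\frac{b'}{\theta b}(F+zD)+\e'\phi\right],
\label{Vs}\\
\nabla V&=-(AF)^{m-1}D\,(\eta|y|)^{1/(p-1)}\frac{y}{|y|}. \label{Vy}
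\end{align}
We divide each of the three terms of $\mathcal{N}V$ by $A^mF^{m-1}$ and
expand it. First, $F+zD=1+O(\e)$, so \eqref{bbd} and \eqref{Vs} give
\begin{equation}\label{T1}
\frac{\partial_sV}{A^mF^{m-1}}=-\frac m\theta\,\frac{b'}{b}+O(\e^2).
\end{equation}

Next, by \eqref{exps} and \eqref{Vy},
$$
|\nabla V|^{p-2}\nabla V+\eta yV=\eta y\,A^mF^mW,\qquad W:=1-D^{p-1},
$$
where
$$
W=(p-1)\e\phi'+O(\e^2),\qquad \partial_zW=(p-1)\e D^{p-2}\phi'' .
$$
For any function $f$ of $z$ one has
$\dv(yf)=\frac{p}{p-1}(nf+z\partial_zf)$. Therefore
\begin{equation}\label{T2}
\begin{split}
\frac{\dv\left(|\nabla V|^{p-2}\nabla V+\eta yV\right)}{A^mF^{m-1}}
&=\frac{\eta p}{p-1}\Big[zF\,\partial_zW+(nF-mzD)W\Big]\\
&=\e\,\eta p\,\mathcal{J}\phi+O(\e^2)
=\e h-\frac m\theta\,\lambda\e+O(\e^2).
\end{split}
\end{equation}
In the second equality we used $F=(1-z)(1+O(\e))$ and $D=1+O(\e)$,
together with the boundedness of $\phi'$ and $z(1-z)\phi''$. The third
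equality is \eqref{corr}.

Finally, $|y|^{q/(p-1)}=(Az/B_0)^{q/p}$ and $q(m-1)=\gamma+m-1$. Thus
\eqref{exps}, \eqref{Vy} and $A^\theta=1/b$ yield
\begin{equation}\label{T3}
\frac{|\nabla V|^q}{A^mF^{m-1}}=\frac Hb,\qquad
H:=c_0\,z^{q/p}F^\gamma D^q\ge0,
\end{equation}
and $H=h+O(\e)$ by \eqref{FD}.

We combine \eqref{T1}--\eqref{T3}, write $\e h=\e H+O(\e^2)$, and insert
the values of $\e$ and $b'$:
\begin{align*}
\frac{\mathcal{N}V}{A^mF^{m-1}}
&=\frac m\theta\left(\lambda\e-\frac{b'}{b}\right)
+\left(\frac1b-\e\right)H+O(\e^2)\\
&=\kappa\left[\frac{m\lambda}{\theta}\,\frac{b+\kappa}{b+2\kappa}\,\e^2
+\frac{\e}{b}\,H\right]+O(\e^2).
\end{align*}
By \eqref{bbd} the bracket is at least $m\lambda\e^2/(2\theta)$. Since
$|\kappa|=K$, we conclude that $\mathcal{N}V$ has the sign of $\kappa$ in
$\{0<z<1\}$ as soon as $K$ is large enough in terms of $p$ and $N$.

\medskip

\noindent\emph{Step 2: the remaining points.} The right-hand sides of
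\eqref{Vs} and \eqref{Vy} tend to zero as $z\to1$, because $m>1$. They
also extend continuously to $y=0$, where \eqref{Vy} vanishes, because $D$
is bounded. Hence $U$ is of class $C^1$.

Let a $C^2$ function $\varphi$ touch $U$ at a point $(t,x)$ with $t>0$,
from below in case $(+)$ and from above in case $(-)$. The first
derivatives of $\varphi$ and $U$ agree at that point. If $0<z<1$, the
required inequality follows from Step~1. Otherwise
$\nabla\varphi(t,x)=0$, and since $p>2$,
$$
\big(\partial_t\varphi-\Delta_p\varphi+|\nabla\varphi|^q\big)(t,x)
=\partial_tU(t,x).
$$
This is zero if $z\ge1$, so only $x=0$ is left.

In case $(+)$ there is no such $\varphi$. Indeed, $D\ge1/2$ implies
$U(t,x')\le U(t,0)-c|x'|^{p/(p-1)}$ for small $x'$ and some $c>0$, whereas
$\varphi(t,x')\ge U(t,0)-c'|x'|^2$ for some $c'>0$, and $p/(p-1)<2$. In
case $(-)$, \eqref{bbd} and \eqref{Vs} give
$$
(1+t)\,\frac{\partial_tU(t,0)}{U(t,0)}
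=-N\eta+\frac{\partial_sV(s,0)}{V(s,0)}=-N\eta+O(\e).
$$
As $\e\le1/K$, this is negative for $K$ large enough, which is the
required inequality.
\end{proof}

\section{Convergence. Proof of Theorem~\ref{th.1}}\label{sec.final}

Fix $K$ as in Proposition~\ref{pr.barrier} and a point $x_0$ with
$u_0(x_0)>0$. By \eqref{VB}, every barrier satisfies
$$
B_{A(0)/2}\le U(0)\le B_{2A(0)},\qquad A(0)=b_0^{-1/\theta}.
$$
As $A\to\infty$, $B_A\to\infty$ uniformly on compact sets, while as
$A\to0$, both the height of $B_A$ and the radius of its support tend to
zero. Taking $b_0$ small in case $(+)$ and large in case $(-)$, we
therefore obtain a supersolution $U_+$ and a subsolution $U_-$ with
$U_-(0)\le u_0(x_0+\cdot)\le U_+(0)$. Both are bounded, and their initial
values are Lipschitz continuous. Since \eqref{eq1} is invariant under
translations, Theorem~\ref{th.comp} gives
\begin{equation}\label{trap}
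U_-(t,x-x_0)\le u(t,x)\le U_+(t,x-x_0),\qquad t\ge0,\quad x\in\real^N .
\end{equation}

It remains to read off the behavior of $U_\pm$ for large $t$. The
constants may now depend on $u_0$, and we put
$\delta(t):=\log\log t/\log t$. Let $b_\pm$, $A_\pm$, $\e_\pm$ be the
functions \eqref{b} attached to $U_\pm$, evaluated at $s=\log(1+t)$. It
follows from \eqref{b} that $b_\pm\to\infty$, then that
$b_\pm\sim\lambda s$, and finally that
$$
b_\pm=\lambda\log t+O(\log\log t),\qquad \e_\pm=O(1/\log t).
$$
Consequently, \emph{whatever the two values of $b_0$},
\begin{equation}\label{apm}
a_\pm(t):=(\log t)^{1/\theta}(1\pm M\e_\pm)A_\pm
=\lambda^{-1/\theta}+O(\delta(t))=A_*+O(\delta(t)).
\end{equation}

Let
$$
w(t,\xi):=t^{N\eta}(\log t)^{p(N+1)\eta}\,u\big(t,R(t)\xi\big),\qquad
\beta(t):=\left(\frac{t}{1+t}\right)^{\eta}.
$$
We use the identity $B_{\sigma a}(y)=\sigma^mB_a(\sigma^{-(p-1)/p}y)$ with
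$\sigma=(\log t)^{-1/\theta}$, for which
$\sigma^m=(\log t)^{-p(N+1)\eta}$ and $t^\eta\sigma^{(p-1)/p}=R(t)$. Then
\eqref{VB} and \eqref{trap} become
\begin{equation}\label{trap2}
\beta^NB_{a_-}(\tilde\xi)\le w(t,\xi)\le\beta^NB_{a_+}(\tilde\xi),\qquad
\tilde\xi:=\beta\left(\xi-\frac{x_0}{R(t)}\right).
\end{equation}
Both $\beta-1$ and $x_0/R(t)$ are $O(\delta(t))$. Hence, for large $t$,
the two bounds in \eqref{trap2} vanish for
$|\xi|\ge L:=1+(A_*/B_0)^{(p-1)/p}$, while \eqref{apm} gives
$$
\beta^{N/m}\left(a_\pm-B_0|\tilde\xi|^{p/(p-1)}\right)
=A_*-B_0|\xi|^{p/(p-1)}+O(\delta(t))
$$
uniformly for $|\xi|\le L$. Taking the $m$-th power of the positive part,
we obtain a constant $C_1$ such that, for large $t$,
\begin{equation}\label{final}
B_{A_*-C_1\delta(t)}(\xi)\le w(t,\xi)\le B_{A_*+C_1\delta(t)}(\xi),
\qquad \xi\in\real^N .
\end{equation}
Since $0\le\partial_AB_A\le mA^{m-1}$, Theorem~\ref{th.1} follows from
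\eqref{final}. So does Proposition~\ref{pr.supp}, with
$\varrho_\pm(t):=\big((A_*\pm C_1\delta(t))/B_0\big)^{(p-1)/p}$. \qed

\appendix
\section{The comparison principle}\label{sec.app}

Equation \eqref{eq1} has the form $\partial_tu+G(\nabla u,D^2u)=0$, where
$$
G(\xi,X):=-|\xi|^{p-2}\operatorname{tr}X
-(p-2)|\xi|^{p-4}\langle X\xi,\xi\rangle+|\xi|^{q_*}
\quad\text{for }\xi\ne0,
$$
and $G(0,X):=0$. For $p>2$ the function $G$ is continuous and degenerate
elliptic. A continuous function $U$ is a \emph{viscosity subsolution} if
$\partial_t\varphi+G(\nabla\varphi,D^2\varphi)\le0$ at every point of
$(0,\infty)\times\real^N$ where $U-\varphi$ has a local maximum, for every
$C^2$ function $\varphi$. \emph{Supersolutions} are defined with local
minima and the reverse inequality, and a \emph{solution} is both.

The following statement is a special case of the comparison theorem of
Giga, Goto, Ishii and Sato \cite[Theorem~2.1]{GGIS}. It is applied to
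\eqref{eq1} in the same way in \cite[Section~3]{BtL}.

\begin{theorem}\label{th.comp}
Let $\underline u$ and $\overline u$ be bounded and continuous in
$[0,\infty)\times\real^N$, and be respectively a viscosity subsolution and
a viscosity supersolution to \eqref{eq1}. If
$\underline u(0)\le\overline u(0)$ and one of these two functions is
Lipschitz continuous, then $\underline u\le\overline u$ in
$[0,\infty)\times\real^N$.
\end{theorem}

\end{document}
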